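# Universality of purification for monitored random circuits with local gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a monitored random circuit on an arbitrary connected graph with $n$ sites. Each site carries the space $\mathbb C^r\otimes\mathbb C^u$. Haar gates act on neighbouring sites, and after each gate the $\mathbb C^r$ factors of both sites are measured, with outcomes drawn from the Born rule. Suppose that one sweep of the circuit has $L$ gates and that $u\gg nL$. We prove that, on an explicit time scale $T\ge u^{n/2}$, the spectrum of an initially maximally mixed state converges to a process that depends neither on the graph nor on $r$. If also $u\gg(n\log(ru))^4$, then all Rényi entropies, including the von Neumann entropy, converge with all their moments. This proves the universality predicted by De Luca, Liu, Nahum and Zhou for circuits whose sites consist of logarithmically many qubits, of which any fixed fraction in $(0,1)$ is measured. For the one-dimensional brickwork circuit we also find the exact asymptotics of $T$.

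## 1. Introduction

A monitored circuit describes a many-body quantum system in which local unitary gates alternate with local measurements. Given the outcomes, an initial density matrix $\rho$ evolves into
$$\rho_t=\frac{M_t\rho M_t^*}{\operatorname{Tr}(M_t\rho M_t^*)},$$
where $M_t$ is a product of gates and projections. By the Born rule, the probability of the outcomes is proportional to the denominator. Measurements drive a mixed state towards a pure one. In the weakly monitored phase this takes a time $T$ that is exponentially large in the volume [12].

De Luca, Liu, Nahum and Zhou [8] predicted that this slow purification is universal. Start from the maximally mixed state. Then the law of the entropies of $\rho_t$ should depend only on $t/T$, and should be the same for a spatially local circuit as for the mean-field model, in which every gate is a Haar unitary on the whole system. Bulchandani, Sondhi and Chalker [5] made a related conjecture for the singular values of $M_t$.

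Mean-field models are well understood. Their connection with Dyson Brownian motion was observed in [9], and exact solutions were obtained in [5, 11]. Orthogonal and Clifford analogues are treated in [10, 17]. For products of *independent* matrices, Ahn [1] proved universality of the largest singular values under right unitary invariance, extending results for Gaussian factors (see [2]). All these analyses rely on a global invariance, which a local circuit lacks. For local circuits the prediction rests on a replica argument and on simulations [8, 17], and we know of no published proof.

Here we prove the prediction for the block circuits of Choi, Bao, Qi and Altman [6] with fully scrambling gates, in any geometry. Each site is a block with an unmeasured part of dimension $u$. For $n$ sites and $L$ gates per sweep, our results are as follows.

1. If $u\gg nL$, the spectrum of $\rho_t$ has a universal limit on the time scale $T$, jointly at several times.
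2. Under a second polynomial condition on $u$, all Rényi entropies converge in law and in every moment.
3. The time $T$ is given by an explicit sum over paths, which we evaluate asymptotically for the one-dimensional brickwork circuit.

On a lattice, these conditions allow blocks of $O(\log n)$ qubits, with a fixed fraction of the qubits measured after every layer of gates. Our proof does need $u$ to grow. It does not cover the prediction at fixed local dimension.

### 1.1. Main results

**Assumption 1.1 (Monitored circuit).** Let $\Lambda$ be a set of $n\ge2$ sites, and let $r,u\ge2$ be integers. Put $q=ru$ and
$$\mathcal H=\bigotimes_{x\in\Lambda}(\mathbb C^r\otimes\mathbb C^u),\qquad D=\dim\mathcal H=q^n.$$
A *step* on a pair $e\subset\Lambda$ applies a fresh Haar unitary $U\in \mathrm U(q^2)$ to the two sites and then measures their $\mathbb C^r$ factors in the standard basis. Write $P_a$ for the $r^2$ projections of this measurement. A state $\rho$ becomes $P_aU\rho U^*P_a/p_a$ with probability $p_a=\operatorname{Tr}(P_aU\rho U^*)$.

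Fix a list $e_1,\dots,e_L$ of pairs that form a connected graph on $\Lambda$. A *sweep* consists of the steps on $e_1,\dots,e_L$, in this order. The state after $t$ sweeps is $\rho_t$.

**Assumption 1.2 (Size of the sites).** We let $u\to\infty$. The numbers $n,r,L$ and the list of pairs may depend on $u$ in any way such that $u/(nL)\to\infty$.

To describe the limit, let $H$ be a $k\times k$ Hermitian Brownian motion, normalized by $\mathbb E(\operatorname{tr}bH(\tau))^2=\tau\operatorname{tr}b^2$ for Hermitian $b$. Consider the equation
$$dA=A^{1/2}\,dH\,A^{1/2}-A\operatorname{tr}(A\,dH)\tag{1.1}$$
on $k\times k$ density matrices. Its coefficients are smooth on positive definite matrices, and Itô's formula gives
$$d\log\det A=\operatorname{tr}dH-k\operatorname{tr}(A\,dH)-\tfrac12(k^2-2+k\operatorname{tr}A^2)\,d\tau .$$
These last coefficients are bounded. Hence from a positive definite initial value there is a unique solution, and it stays positive definite. Equivalently, $A$ is the unique-in-law continuous martingale such that $\operatorname{tr}bA$ has quadratic variation $\int\sigma_b(A)\,d\tau$ for every Hermitian $b$, where
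$$\sigma_b(A):=\operatorname{tr}\Big[\big((b-\operatorname{tr}bA)A\big)^2\Big].\tag{1.2}$$
Let $A^{(k)}$ be the solution started from $I/k$.

We write $\lambda(\rho)=(\lambda_1\ge\lambda_2\ge\cdots)$ for the eigenvalues of $\rho$, padded with zeros. The deterministic *purification time* $T$ is given in Definition 2.2.

**Theorem 1.3 (Universality of the spectrum).** As $k\to\infty$, the process $(\lambda(A^{(k)}(\tau)))_{\tau>0}$ converges to a process $(\mathbf x(\tau))_{\tau>0}$ of probability vectors. Suppose that Assumptions 1.1 and 1.2 hold and that $\operatorname{Tr}\rho_0^2\to0$, as is the case for $\rho_0=I/D$. Then
$$\big(\lambda(\rho_{\lfloor\tau T\rfloor})\big)_{\tau>0}\ \Longrightarrow\ (\mathbf x(\tau))_{\tau>0}.$$
Both limits hold for finite-dimensional distributions with values in $\ell^1$.

For $\alpha>0$, let $S_\alpha(x)=(1-\alpha)^{-1}\log\sum_ix_i^\alpha$, with $S_1(x)=-\sum_ix_i\log x_i$.

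**Theorem 1.4 (Universality of the entropies).** In the setting of Theorem 1.3, suppose also that $u/(n\log q)^4\to\infty$. Then for all $\alpha,\tau\in(0,\infty)$, the entropy $S_\alpha(\lambda(\rho_{\lfloor\tau T\rfloor}))$ converges to $S_\alpha(\mathbf x(\tau))$ in law and in every moment.

The mean-field model is the case $n=2$, $L=1$. There $T\sim(u^{-2}-q^{-2})^{-1}$, which is the time scale in [8, (27)]. Thus the functions $\mathbb ES_\alpha(\mathbf x(\tau))$ are the Born-rule scaling functions considered in [8].

For a local example, take a graph of bounded degree with $n\to\infty$, and use each edge once per sweep. Put $N$ qubits at each site and measure a fixed fraction $p\in(0,1)$ of them. Both theorems apply once $(1-p)N\ge5\log_2n$.

These results follow from the next two, which need no assumption on the eigenvectors of the initial state. Let $\Psi_0:\mathbb C^k\to\mathcal H$ have Hilbert–Schmidt norm one. Run the circuit from $\rho_0=\Psi_0\Psi_0^*$ and set
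$$\Psi_t=\frac{M_t\Psi_0}{\|M_t\Psi_0\|_{\rm HS}},\qquad A_t=\Psi_t^*\Psi_t.\tag{1.3}$$
Then $\lambda(A_t)=\lambda(\rho_t)$. Up to transposition, $A_t$ is the state of a reference system entangled with the circuit. We allow $\Psi_0$ to be random, in which case the circuit is run conditionally on $\Psi_0$.

**Theorem 1.5 (Diffusion limit).** Under Assumptions 1.1 and 1.2, fix $k$ and suppose that $A_0$ converges in probability to a deterministic positive definite matrix. Then $(A_{\lfloor\tau T\rfloor})_{\tau\ge0}$ converges in law, in the Skorokhod topology, to the solution of (1.1) started from that matrix.

**Theorem 1.6 (Tail bound).** Under Assumptions 1.1 and 1.2, for $u$ large enough, every initial state satisfies
$$\mathbb E\sum_{i\ge k}\lambda_i(\rho_t)\le2\exp\Big(-\frac{kt}{64\,T}\Big)\qquad\text{for all } t\ge0,\quad 2\le k\le u^{1/4}.$$

In particular, the state is nearly pure when $t\gg T$. On the other hand, the drift of $\operatorname{tr}A^2$ under (1.1) is $1-2\operatorname{tr}A^3+(\operatorname{tr}A^2)^2\le1$, so $\mathbb E\|\mathbf x(\tau)\|_2^2\le\tau$. This justifies the name of $T$.

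**Proposition 1.7 (Purification time).** Suppose that Assumptions 1.1 and 1.2 hold.

(i) For $u$ large enough, $u^{n/2}\le T\le2(2u)^n$.

(ii) Let $\Lambda=\mathbb Z/n\mathbb Z$, with $n$ even and $n\to\infty$. Let a sweep consist of the pairs $\{2i,2i+1\}$ followed by the pairs $\{2i+1,2i+2\}$. With $z=1-r^{-2}$,
$$T=(1+o(1))\sqrt{\frac{\pi n}{2\sqrt z}}\ \Big(\frac u{1+\sqrt z}\Big)^n .$$

**Remark 1.8.** The law of $\lambda(A^{(k)}(\tau))$ is known explicitly [11]. We recall it, although the proofs do not use it. Equation (1.1) arises from $dN=N^{1/2}dH\,N^{1/2}$ by normalizing $N$ and weighting its law by $\operatorname{tr}N(\tau)$. By [15, Corollary 3.3], up to a common shift the logarithms $y_i$ of the eigenvalues of $N(\tau)$ have density proportional to
$$\prod_{i<j}(y_i-y_j)\,\det[e^{(1-j)y_i}]\,e^{-|y|^2/2\tau}.$$
Multiplication by $\sum_ie^{y_i}$ raises the first exponent in the determinant by one. Hence $\mathbf x(\tau)$ is the limit in law of the spectrum of
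$$\frac{e^{Y}}{\operatorname{tr}e^{Y}},\qquad Y=H(\tau)+\tau\operatorname{diag}(1,-1,-2,\dots,1-k).$$

### 1.2. Some key ideas

The matrix $A_t$ is a martingale, so the task is to identify its covariance. The variance of $\operatorname{tr}bA$ in a step on $e$ is governed by the partial trace onto $e$ of $\Psi(b-\operatorname{tr}bA)\Psi^*$. In the mean-field model, invariance determines this variance. For a local circuit we use equidistribution instead: states in the range of $\Psi$ look alike on subsystems, up to an exponentially small error. This is a quantitative form of the error-correction picture of [6, 12].

We track the squared norms of all partial traces. Without the Born denominator, their expectations obey a linear recursion with Ising-type weights, familiar from [19, 4, 14, 7]. The interpretation of $1/T$ as the weight of a domain wall crossing the system appears in [4, 16, 18, 8]. The difficulty is the denominator. The quantities of interest are of order $1/T$, so additive error bounds are useless. However, each quantity is a nonnegative polynomial of bounded degree in the last gate. By hypercontractivity, the denominator then causes only a *relative* error $O(1/u)$.

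Even relative errors cannot be accumulated for $T$ sweeps. We therefore cut time into blocks that are long enough for a domain wall to cross, and short enough that the errors stay small. After each block we subtract a multiple of the current state to make the test operator traceless again. This removes the one component that would dominate the errors. The rest of the memory of earlier blocks contracts; see (2.10).

Finally, we pass from fixed rank to full rank by compressing the initial state with a Gaussian matrix. Recovering a spectrum from such compressions is in the spirit of [20].

Section 2 sets up the recursion, and Section 3 proves Theorems 1.3–1.6. The two lemmas stated in Section 2 are proved in Sections 4 and 5, the latter together with Proposition 1.7.

Throughout, $u$ is large and $C$ denotes an absolute constant. Terms $o(1)$ are deterministic. In Sections 2 and 5 they are uniform in the state, in $k$ and in the test operator.

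## 2. Two-replica expansion

### 2.1. One-step expansion

For a step with gate $U$ and outcome $a$, put $K=rP_aU$. Let $M_t$ be the ordered product of these operators over $t$ sweeps. Under the *reference measure* $\mathbb P^0$, the gates are Haar, the outcomes are uniform, and all of them are independent. Then $\mathbb E^0K^*K=I$. Up to time $t$, the Born measure $\mathbb P=\mathbb P_\rho$ has density $\operatorname{Tr}(M_t\rho M_t^*)$ with respect to $\mathbb P^0$. This density is almost surely positive.

Along with the state, we evolve any Hermitian operator $X$ by
$$X^{(t)}=\frac{M_tXM_t^*}{\operatorname{Tr}(M_t\rho M_t^*)}.$$
Its trace is a $\mathbb P$-martingale, also at the level of single steps. For $B\subset\Lambda$, define
$$F_B(X)=\|\operatorname{Tr}_{\Lambda\setminus B}X\|_{\rm HS}^2 .$$
Then $F_\emptyset(X)=(\operatorname{Tr}X)^2$, $F_\Lambda(X)=\operatorname{Tr}X^2$ and $0\le F_B(X)\le\|X\|_1^2$. We regard $F(X)$ as a vector indexed by subsets of $\Lambda$.

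For $j=0,1,2$, put
$$w_j=\frac{q^4u^{-j}-q^2u^{j-2}}{q^4-1}.$$
Explicitly,
$$w_0=\frac{q^4-r^2}{q^4-1},\qquad w_1=\frac{q^2}{(q^2+1)u},\qquad w_2=\frac{1-r^{-2}}{(1-q^{-4})u^2}.\tag{2.1}$$
Hence $w_0\ge1-u^{-4}$ and $w_j\le u^{-j}$, and $w_j\ge(2u)^{-j}$ for $j=1,2$. Let $\mathsf W_e$ be the matrix indexed by subsets of $\Lambda$ whose nonzero entries are
$$\mathsf W_e(B,B\setminus e)=w_{|B\cap e|},\qquad\mathsf W_e(B,B\cup e)=w_{2-|B\cap e|}.$$
Put $\mathsf W=\mathsf W_{e_L}\cdots\mathsf W_{e_1}$. These matrices are unchanged when both indices are replaced by their complements.

**Lemma 2.1 (One-step expansion).** Consider one step on $e$ from an arbitrary state $\rho$. For Hermitian $X$, let $X'=KXK^*/\operatorname{Tr}(K\rho K^*)$. Then for every $B$,
$$\mathbb E F_B(X')=(1+O(u^{-1}))\,(\mathsf W_eF(X))(B).\tag{2.2}$$
If $\operatorname{Tr}X=0$ and $\|X\|_1\le2$, then also
$$\mathbb E(\operatorname{Tr}X')^4\le Cu^{-2}\,\mathbb E(\operatorname{Tr}X')^2.\tag{2.3}$$

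The proof is in Section 4. We choose the block length
$$m=\big\lceil\sqrt{nu/L}\,\big\rceil,\qquad\text{so that}\quad n\ll m\quad\text{and}\quad mL\ll u.$$
All entries of $\mathsf W_e$ and $F$ are nonnegative, so (2.2) can be iterated over the $mL$ steps of a block:
$$\mathbb EF_B(X^{(m)})=(1+o(1))\,(\mathsf W^mF(X))(B),\quad\text{uniformly in }B.\tag{2.4}$$

### 2.2. Paths and the purification time

Call $B$ *mixed* if $B\ne\emptyset,\Lambda$. A *path* of length $j$ is a sequence $B_0,\dots,B_j$ of subsets, and its weight is $\prod_{i=1}^j\mathsf W(B_{i-1},B_i)$.

**Definition 2.2 (Purification time).** A *crossing* is a path from $\emptyset$ to $\Lambda$ whose intermediate states are all mixed. Let $c_j$ be the total weight of the crossings of length $j$, and set
$$\frac1T=\sum_{j\ge1}c_j.$$
For mixed $B$, let $g(B)$ be the total weight of the paths from $\emptyset$ to $B$ in which every state after the first is mixed. We write $\langle g,f\rangle=\sum_{B\text{ mixed}}g(B)f(B)$.

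**Lemma 2.3 (Path estimates).** The sums in Definition 2.2 converge, and
$$\delta:=\langle g,1\rangle=o(1),\qquad\mathsf W^m(\emptyset,\Lambda)=(1+o(1))\frac mT.\tag{2.5}$$
If $0\le f\le4$ and $f(\emptyset)=0$, then
$$(\mathsf W^mf)(\emptyset)=\frac mT\big(f(\Lambda)+o(1)\big)+O(\langle g,f\rangle),\tag{2.6}$$
$$\langle g,\mathsf W^mf\rangle\le o(1)\Big(\frac mT+\langle g,f\rangle\Big).\tag{2.7}$$

The proof is in Section 5.

### 2.3. Estimates for one block

The nonnegative quadratic form $\mathcal E(X)=\langle g,F(X)\rangle$ measures how visible $X$ is on proper subsystems. In the setting of (1.3), let $b$ be a Hermitian $k\times k$ matrix with $\|b\|\le1$, and put
$$X_t^b=\Psi_t(b-\operatorname{tr}bA_t)\Psi_t^*.$$
Then $\operatorname{Tr}X_t^b=0$, $\|X_t^b\|_1\le2$ and $F_\Lambda(X_t^b)=\sigma_b(A_t)$.

**Proposition 2.4 (Block estimates).** For every $k$, $\Psi_0$ and $b$ as above, the increment $\Delta^b=\operatorname{tr}b(A_m-A_0)$ satisfies
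$$\mathbb E(\Delta^b)^2=\frac mT\big(\sigma_b(A_0)+o(1)\big)+O(\mathcal E(X_0^b)),\tag{2.8}$$
$$\mathbb E(\Delta^b)^2\ge(1-o(1))\frac mT\,\sigma_b(A_0).\tag{2.9}$$
Moreover,
$$\mathbb E\,\mathcal E(X_m^b)\le o(1)\Big(\frac mT+\mathcal E(X_0^b)\Big),\tag{2.10}$$
$$\mathbb E\max_{t\le m}|\operatorname{tr}b(A_t-A_0)|^4\le\frac{CmL}{u^2}\,\mathbb E(\Delta^b)^2.\tag{2.11}$$

*Proof.* Put $X=X_0^b$ and $f=F(X)$. Since $X^{(m)}=\Psi_m(b-\operatorname{tr}bA_0)\Psi_m^*$, we have
$$\operatorname{Tr}X^{(m)}=\Delta^b,\qquad X_m^b=X^{(m)}-\Delta^b\rho_m.$$
By (2.4), $\mathbb E(\Delta^b)^2=(1+o(1))(\mathsf W^mf)(\emptyset)$. So (2.6) gives (2.8). Keeping only the term $\mathsf W^m(\emptyset,\Lambda)f(\Lambda)$ gives (2.9).

Since $\mathcal E(\rho_m)\le\delta$, we have
$$\mathcal E(X_m^b)\le2\mathcal E(X^{(m)})+2\delta(\Delta^b)^2.$$
Now (2.10) follows from (2.4), (2.7) and (2.8).

Let $d_1,\dots,d_{mL}$ be the increments of the martingale $\operatorname{tr}bA$ in single steps. Apply (2.3) conditionally, with $X=\Psi(b-\operatorname{tr}bA)\Psi^*$ formed just before step $s$. This gives $\mathbb Ed_s^4\le Cu^{-2}\mathbb Ed_s^2$. By the Burkholder and Cauchy–Schwarz inequalities, the left side of (2.11) is at most
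$$C\,\mathbb E\Big(\sum_sd_s^2\Big)^2\le CmL\sum_s\mathbb Ed_s^4\le\frac{CmL}{u^2}\sum_s\mathbb Ed_s^2 .$$
The last sum equals $\mathbb E(\Delta^b)^2$. ∎

## 3. Proof of the main results

### 3.1. Proof of the diffusion limit

*Proof of Theorem 1.5.* Fix $b$ with $\|b\|\le1$ and $\tau_0>0$, and put $J=\lceil\tau_0T/m\rceil$. By Proposition 1.7(i), $m/T\to0$.

Given the history $\mathcal F_{jm}$ up to sweep $jm$, the future is a Born circuit started from $\Psi_{jm}$. So Proposition 2.4 applies to each block. By (2.10), the numbers $y_j=\mathbb E\,\mathcal E(X^b_{jm})$ satisfy $y_{j+1}\le o(1)(y_j+m/T)$. Also $y_0\le4\delta$. Summing over $j$ gives the equidistribution estimate
$$\sum_{j\le J}\mathbb E\,\mathcal E(X_{jm}^b)\to0.$$
Let $\Delta_j=\operatorname{tr}b(A_{(j+1)m}-A_{jm})$. Then (2.8) yields
$$\sum_{j\le J}\mathbb E\Big|\mathbb E[\Delta_j^2\mid\mathcal F_{jm}]-\frac mT\sigma_b(A_{jm})\Big|\to0.\tag{3.1}$$
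The martingale $\operatorname{tr}bA_t$ is bounded by one, so $\sum_j\mathbb E\Delta_j^2\le1$. Therefore (2.11) yields
$$\sum_{j}\mathbb E\max_{t\le m}|\operatorname{tr}b(A_{jm+t}-A_{jm})|^4\le\frac{CmL}{u^2}\to0.\tag{3.2}$$

Put $\bar A(\tau)=A_{m\lfloor\tau T/m\rfloor}$. By (3.1), the predictable quadratic variation of $\operatorname{tr}b\bar A$ differs from $\int_0^\tau\sigma_b(\bar A(s))\,ds$ by a quantity whose supremum over $[0,\tau_0]$ tends to zero in $L^1$. The integrand lies in $[0,4]$.

Square-integrable martingales with tight initial values are tight if their predictable quadratic variations are tight with continuous limits [13, Theorem VI.4.13]. Hence $\bar A$ is tight. By (3.2), its limit points are continuous, and $\bar A(\tau)-A_{\lfloor\tau T\rfloor}\to0$ uniformly in probability.

By boundedness and (3.1), under any limit point both $\operatorname{tr}bA$ and $(\operatorname{tr}bA)^2-\int\sigma_b(A)\,d\tau$ are martingales, for every $b$. This characterizes the solution of (1.1). ∎

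### 3.2. Proof of the tail bound

*Proof of Theorem 1.6.* Define
$$\vartheta(t)=\sup_V\,\mathbb E^0\det(V^*M_t^*M_tV)^{1/k},$$
where $V$ ranges over isometries $\mathbb C^k\to\mathcal H$. By polar decomposition, every $\Phi:\mathbb C^k\to\mathcal H$ satisfies
$$\mathbb E^0\det(\Phi^*M_t^*M_t\Phi)^{1/k}\le\vartheta(t)\det(\Phi^*\Phi)^{1/k}.\tag{3.3}$$
The sweeps are independent under $\mathbb P^0$, so $\vartheta(t+s)\le\vartheta(t)\vartheta(s)$. The arithmetic–geometric mean inequality gives $\vartheta\le1$.

*Step 1: decay over one block.* Take $\Psi_0=V/\sqrt k$, so that $A_0=I/k$. Passing to the Born measure,
$$\mathbb E^0\det(V^*M_m^*M_mV)^{1/k}=\mathbb E\big[k(\det A_m)^{1/k}\big].$$
Let $x_1,\dots,x_k$ be the eigenvalues of $A_m$, and put $\Delta=\|A_m-I/k\|_{\rm HS}$. The arithmetic–geometric mean inequality for the numbers $\sqrt{x_i}$ gives
$$1-k(\det A_m)^{1/k}\ge\frac1{2k}\sum_{i,j}(\sqrt{x_i}-\sqrt{x_j})^2\ge\frac{\Delta^2}{4\|A_m\|}\ge\frac k8(\Delta^2-k^2\Delta^4).$$
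For the last inequality, note that $\|A_m\|\le2/k$ if $k\Delta\le1$, and that the right side is negative otherwise.

We have $\Delta^2=\sum_b(\Delta^b)^2$, where $b$ runs over an orthonormal basis of the Hermitian matrices. Also $\sum_b\sigma_b(I/k)=1-k^{-2}\ge3/4$. So (2.9) gives $\mathbb E\Delta^2\ge m/(2T)$. By (2.11) and $k^4\le u$,
$$k^2\,\mathbb E\Delta^4\le k^4\sum_b\mathbb E(\Delta^b)^4\le\frac{CmL}u\,\mathbb E\Delta^2\le\frac12\mathbb E\Delta^2.$$
Consequently,
$$0\le\vartheta(m)\le1-\frac{km}{32T}.\tag{3.4}$$

*Step 2: from determinants to tails.* Let $G$ be a $D\times k$ matrix of independent standard complex Gaussians, with columns $G_j$. We claim that every $R\ge0$ satisfies
$$\sum_{i\ge k}\lambda_i(R)\le2\,\mathbb E\det(G^*RG)^{1/k}.\tag{3.5}$$
We may assume that the left side, call it $s$, is positive. By Gram–Schmidt,
$$\det(G^*RG)=\prod_{j=1}^kG_j^*R_jG_j,\qquad R_j=R^{1/2}(I-\Pi_j)R^{1/2},$$
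where $\Pi_j$ projects onto the span of $R^{1/2}G_1,\dots,R^{1/2}G_{j-1}$. Since $\Pi_j$ has rank less than $k$, we have $\operatorname{Tr}R_j\ge s$.

Given the earlier columns, $G_j^*R_jG_j/\operatorname{Tr}R_j$ is a convex combination of standard exponential variables. Concavity of the logarithm gives $\mathbb E\log G_j^*R_jG_j\ge\log s-\gamma$, where $\gamma<\log2$ is Euler's constant. Jensen's inequality now proves (3.5).

Apply (3.5) to $R=\rho_0^{1/2}M_t^*M_t\rho_0^{1/2}$, and then (3.3) to $\Phi=\rho_0^{1/2}G$. We obtain
$$\mathbb E\sum_{i\ge k}\lambda_i(\rho_t)=\mathbb E^0\sum_{i\ge k}\lambda_i(R)\le2\vartheta(t)\,\mathbb E\det(G^*\rho_0G)^{1/k}\le2\vartheta(t).$$
For $t\ge m$, the theorem follows from (3.4) and $\lfloor t/m\rfloor\ge t/(2m)$. For $t<m$ the claimed bound exceeds one, because (3.4) forces $km\le32T$. ∎

### 3.3. Proof of the universality

*Proof of Theorem 1.3.* Let $\nabla$ be the set of nonincreasing nonnegative sequences with sum at most one. It is compact in $\ell^2$. Fix $0<\tau_1<\dots<\tau_p$ and a Lipschitz function $f$ on $\nabla^p$. Put $t_j=\lfloor\tau_jT\rfloor$.

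Fix $k$, take $G$ as above, and set $\Phi=k^{-1/2}\rho_0^{1/2}G$. We compare two joint laws of $G$ and the circuit up to time $t_p$.

- Under $\mathbb Q'$, the matrix $G$ is Gaussian and the circuit is independent of it, with law $\mathbb P_{\rho_0}$.
- The law $\mathbb Q$ has density $\|M_{t_p}\Phi\|_{\rm HS}^2$ with respect to the product of the Gaussian law and $\mathbb P^0$.

In both cases, define $A_t$ by (1.3) with $\Psi_0=\Phi/\|\Phi\|_{\rm HS}$.

Under $\mathbb Q$ and given $G$, the circuit is a Born circuit started from $\Psi_0\Psi_0^*$. The law of $G$ has density $\|\Phi\|_{\rm HS}^2$, which is bounded in $L^2$. For Gaussian $G$,
$$\mathbb E\|\Phi^*\Phi-I/k\|_{\rm HS}^2=\operatorname{Tr}\rho_0^2\to0.$$
Hence $A_0\to I/k$ in $\mathbb Q$-probability, and Theorem 1.5 gives
$$\mathbb E_{\mathbb Q}f\big(\lambda(A_{t_1}),\dots,\lambda(A_{t_p})\big)\to a_k:=\mathbb Ef\big(\lambda(A^{(k)}(\tau_1)),\dots,\lambda(A^{(k)}(\tau_p))\big).\tag{3.6}$$

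Let $R_t$ be $\rho_0^{1/2}M_t^*M_t\rho_0^{1/2}$ divided by its trace. Then $\lambda(R_t)=\lambda(\rho_t)$, and
$$A_t=\frac{G^*R_tG}{k\,\theta_t},\qquad\theta_t=\frac1k\operatorname{tr}G^*R_tG,\qquad\frac{d\mathbb Q}{d\mathbb Q'}=\theta_{t_p}.$$
Under $\mathbb Q'$, the matrix $R_t$ is independent of $G$. Computing in its eigenbasis,
$$\mathbb E_{\mathbb Q'}(\theta_t-1)^2\le\frac1k,\qquad\mathbb E_{\mathbb Q'}\big\|R_t^{1/2}(GG^*/k-I)R_t^{1/2}\big\|_{\rm HS}^2=\frac1k.$$
The first bound shows that $\mathbb Q$ and $\mathbb Q'$ are within $k^{-1/2}$ in total variation. The matrices $\theta_tA_t$ and $R_t^{1/2}GG^*R_t^{1/2}/k$ have the same nonzero eigenvalues. So the Hoffman–Wielandt inequality and both bounds give
$$\mathbb E_{\mathbb Q'}\|\lambda(A_t)-\lambda(\rho_t)\|_2\le2k^{-1/2}.$$
Together with (3.6), this shows that
$$\limsup_{u\to\infty}\big|\mathbb Ef\big(\lambda(\rho_{t_1}),\dots,\lambda(\rho_{t_p})\big)-a_k\big|\le C_fk^{-1/2}.$$
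Therefore $(a_k)$ is a Cauchy sequence, and the circuit expectations converge to its limit. By compactness, these limits define a $\nabla$-valued process $\mathbf x$, and both convergences in the theorem hold in $\ell^2$.

By Theorem 1.6, $\mathbb E[1-\sum_{i<k}x_i(\tau)]\le2e^{-k\tau/64}$ for every $k\ge2$. So $\mathbf x(\tau)$ is almost surely a probability vector. On probability vectors the $\ell^1$ and $\ell^2$ topologies agree, by Scheffé's lemma. ∎

*Proof of Theorem 1.4.* Put $\beta=\frac12\min(\alpha,1)$, $k_*=\lfloor u^{1/4}\rfloor$ and $\lambda_i=\lambda_i(\rho_{\lfloor\tau T\rfloor})$. Use Theorem 1.6 and Jensen's inequality for $i\le k_*$, and use $\lambda_i\le\lambda_{k_*}$ for $k_*<i\le D$. For every $k\ge2$ this gives
$$\mathbb E\sum_{i\ge k}\lambda_i^\beta\le2\sum_{i\ge k}e^{-\beta\tau i/128}+2De^{-\beta\tau k_*/128}.\tag{3.7}$$
The last term tends to zero, because $k_*\gg n\log q=\log D$.

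By (3.7), and by Fatou's lemma for the limit, the convergence in Theorem 1.3 also holds for the metric $\sum_i|x_i-y_i|^\beta$. The function $S_\alpha$ is continuous on probability vectors for this metric, since $x^\alpha$ and $x\log x$ are $\beta$-Hölder on $[0,1]$. This proves convergence in law.

Finally, $0\le S_\alpha\le S_\beta$, and $\mathbb Ee^{(1-\beta)S_\beta}=\mathbb E\sum_i\lambda_i^\beta$ is bounded by (3.7). So every power of $S_\alpha$ is uniformly integrable. ∎

## 4. Proof of Lemma 2.1

We fix the outcome $a$, since none of the estimates depends on it. Put $Z=\operatorname{Tr}(K\rho K^*)$. All norms $\|\cdot\|_p$ of functions of $U$ refer to the Haar measure.

**The Haar average.** Let $\mathbb F_B$ exchange two copies of the sites in $B$. Then $F_B(Y)=\operatorname{Tr}[(Y\otimes Y)\mathbb F_B]$ for Hermitian $Y$. Put $j=|B\cap e|$, and consider the operator $O=r^4P_a^{\otimes2}\mathbb F_{B\cap e}P_a^{\otimes2}$ on two copies of $e$. By Schur–Weyl duality,
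$$\mathbb E_U\,(U^*)^{\otimes2}OU^{\otimes2}=\alpha I+\beta\mathbb F_e$$
for some scalars $\alpha,\beta$. Taking traces against $I$ and $\mathbb F_e$ gives
$$\alpha q^4+\beta q^2=r^4u^{4-j},\qquad\alpha q^2+\beta q^4=r^4u^{2+j}.$$
Thus $\alpha=w_j$ and $\beta=w_{2-j}$, which means that
$$\mathbb E^0F_B(KXK^*)=(\mathsf W_eF(X))(B).\tag{4.1}$$

**Equivalence of moments.** Let $h$ be a real polynomial of degree at most four in the entries of $U$ and $\bar U$, invariant under $U\mapsto e^{i\theta}U$. We claim that
$$\|h\|_8\le C\|h\|_1.\tag{4.2}$$
We use the Bakry–Émery theorem [3, Sections 5.2 and 5.7]. On a compact connected Riemannian manifold with Ricci curvature at least $\kappa>0$, the heat semigroup $P_s$ generated by the Laplacian satisfies $\|P_s\varphi\|_p\le\|\varphi\|_2$ whenever $e^{2\kappa s}\ge p-1$.

By phase invariance we may work on $\mathrm{SU}(Q)$, where $Q=q^2$. For the Hilbert–Schmidt metric, its Ricci curvature is $Q/2$. The Casimir operator is at most $Q$ in the defining representation and in its dual. By Cauchy–Schwarz, it is at most $16Q$ in a tensor product of at most four of these. So polynomials of degree at most four form an invariant space for the Laplacian, on which its spectrum lies in $[-16Q,0]$.

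Take $e^{Qs}=7$ and write $h=P_s\varphi$. Then $\|h\|_8\le\|\varphi\|_2\le7^{16}\|h\|_2$. Hölder's inequality $\|h\|_2\le\|h\|_1^{3/7}\|h\|_8^{4/7}$ now gives (4.2).

**The Born denominator.** Diagonalize the reduced state of $\rho$ on $e$. This writes $Z$ as a convex combination of variables $r^2\|P_aUv\|^2$ with unit vectors $v$. Each $\|P_aUv\|^2$ has the law $\mathrm{Beta}(u^2,q^2-u^2)$. By convexity, for $p\in\{2,6\}$,
$$\mathbb E^0Z^{-p}\le r^{-2p}\prod_{i=1}^p\frac{q^2-i}{u^2-i}\le\prod_{i=1}^p\frac{u^2}{u^2-i}\le1+Cu^{-2}.\tag{4.3}$$
Since $\mathbb E^0Z=1$, we have $\mathbb E^0Z^{-1}\ge1$. Therefore
$$\|Z^{-1}-1\|_2^2\le\mathbb E^0Z^{-2}-1\le Cu^{-2}.\tag{4.4}$$

**Conclusion.** The function $h=F_B(KXK^*)$ is nonnegative and satisfies (4.2). We have $\mathbb EF_B(X')=\mathbb E^0[h/Z]$, and by (4.4),
$$|\mathbb E^0[h/Z]-\mathbb E^0h|\le\|h\|_2\,\|Z^{-1}-1\|_2\le Cu^{-1}\mathbb E^0h.$$
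With (4.1), this proves (2.2).

Now let $\operatorname{Tr}X=0$ and $\|X\|_1\le2$, and put $\xi=\operatorname{Tr}(KXK^*)$. By (4.1), $\|\xi\|_2^2=w_2F_e(X)\le4u^{-2}$. By (4.2) and (4.3),
$$\mathbb E(\operatorname{Tr}X')^4=\mathbb E^0[\xi^4Z^{-3}]\le\|\xi\|_8^4\,\|Z^{-3}\|_2\le C\|\xi\|_2^4\le Cu^{-2}\|\xi\|_2^2.$$
By (2.2) with $B=\emptyset$, $\|\xi\|_2^2\le2\,\mathbb E(\operatorname{Tr}X')^2$. This proves (2.3). ∎

## 5. Proof of Lemma 2.3 and Proposition 1.7

### 5.1. Proof of Lemma 2.3

**Row sums.** Each row of $\mathsf W_e$ has sum at most $1+u^{-2}$. Since $mL\ll u$, all row sums of $\mathsf W^i$ with $i\le m$ are at most $1+o(1)$. A constant path at $\emptyset$ or $\Lambda$ of length at most $m$ has weight at least $w_0^{mL}=1-o(1)$. Moreover,
$$\sum_{B\ne\emptyset}\mathsf W(\emptyset,B)\le(1+u^{-2})^L-w_0^L\le\frac{2L}{u^2}.\tag{5.1}$$

Let $B$ be mixed. By connectedness, some pair in the list has exactly one site in $B$. Consider the leftmost factor of $\mathsf W$ with such a pair. In the expansion of row $B$ of the product, there are two possibilities. Either the set is unchanged up to this factor, which then contributes $2w_1$, or it first changes at an earlier factor, which contributes $w_2$. Thus
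$$\sum_{B'}\mathsf W(B,B')\le\Big(\frac2u+\frac L{u^2}\Big)(1+u^{-2})^L\le\frac4u\qquad(B\text{ mixed}).\tag{5.2}$$
By (5.1) and (5.2), $\delta\le4L/u^2=o(1)$ and $c_j\le(4/u)^{j-1}$.

**Crossings are short.** Start from $\emptyset$ and choose $B\mapsto B\cup e$ in every factor of $\mathsf W$. This reaches $\Lambda$, and a factor that adds $j$ sites has weight $w_j$. Hence
$$\frac1T\ge c_1\ge w_0^L(2u)^{-n}\ge\frac12(2u)^{-n}.\tag{5.3}$$
It follows that
$$\sum_{j>3n}jc_j\le8n\Big(\frac4u\Big)^{3n}=o\Big(\frac1T\Big),\qquad\sum_{j\ge1}jc_j\le\frac{4n}T.\tag{5.4}$$

**Proof of (2.5).** Split a path from $\emptyset$ to $\Lambda$ at its first visit to $\Lambda$ and at the last visit to $\emptyset$ before that. The middle part is a crossing. For given lengths, each outer part has total weight $1+o(1)$. So, uniformly in $i\le m$,
$$\mathsf W^i(\emptyset,\Lambda)=(1+o(1))\sum_{j\le i}(i-j+1)c_j\le\frac{2m}T.$$
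For $i=m$, the sum equals $(m+O(n))/T$ by (5.4). Since $n\ll m$, this proves (2.5).

**Proof of (2.6).** Split a path from $\emptyset$ to a mixed set $B$ at its last visit to $\{\emptyset,\Lambda\}$. By the symmetry under complements,
$$\mathsf W^i(\emptyset,B)\le2g(B)+\frac{2m}T\,g(\Lambda\setminus B),\qquad i\le m.$$
So the mixed sets contribute at most $2\langle g,f\rangle+8\delta m/T$ to $(\mathsf W^if)(\emptyset)$. As $f(\emptyset)=0$, we obtain (2.6), and also
$$\max_{i\le m}(\mathsf W^if)(\emptyset)\le C\Big(\frac mT+\langle g,f\rangle\Big).\tag{5.5}$$

**Proof of (2.7).** The quantity $\langle g,\mathsf W^mf\rangle$ is a sum over paths of length $m$ that start from a mixed set $B$, with the extra weight $g(B)$. There are three cases.

- *The path stays mixed.* By (5.2), (5.4) and $m\ge3n$, these paths contribute at most $4\delta(4/u)^m=o(1/T)$.
- *The first state that is not mixed is $\Lambda$.* Join the part up to that state to a path counted by $g(B)$. The result is a crossing with one marked intermediate state. These have total weight at most $\sum_j(j-1)c_j\le4n/T$. The rest of the path contributes at most $\max_{i\le m}(\mathsf W^if)(\Lambda)\le8$. The total is at most $32n/T=o(m/T)$.
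- *The first state that is not mixed is $\emptyset$.* The parts up to that state have total weight at most $\delta\sum_{i\ge1}(4/u)^i\le\delta$. The rest is bounded by (5.5).

Adding the three contributions gives (2.7). ∎

### 5.2. Proof of Proposition 1.7

**(i)** The upper bound is (5.3). For the lower bound, put $a=\sqrt{3nL}$ and $\phi(B)=(u/a)^{|B|-n}$, so that $2\le a\le u$. For $|B\cap e|=0,1,2$, the ratio $(\mathsf W_e\phi)(B)/\phi(B)$ is at most $1+a^{-2}$, $2/a$ and $1+u^{-2}$ respectively. Thus $\mathsf W_e\phi\le(1+a^{-2})\phi$, and for $j\le3n$,
$$c_j\le(\mathsf W^j\phi)(\emptyset)\le3(a/u)^n.$$
By (5.4) and Assumption 1.2,
$$\frac1T\le18n\,\Big(\frac{3nL}u\Big)^{n/2}u^{-n/2}\le u^{-n/2}.$$

**(ii)** By (2.5), it suffices to evaluate $\mathsf W^m(\emptyset,\Lambda)$.

*Spin representation.* Expand the product, and give a gate the spin $+$ or $-$ according as it sends $B$ to $B\cup e$ or to $B\setminus e$. The gates form layers $1,\dots,2m$ of a tilted square lattice on a cylinder. Add a layer $0$ of $-$ spins. Layer $2m$ must consist of $+$ spins.

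Each gate has two parents in the preceding layer. Its weight is $w_h$, where $h$ is the number of parents with the opposite spin. By (2.1) and $mn\ll u$,
$$\mathsf W^m(\emptyset,\Lambda)=(1+o(1))\sum_{\rm spins}u^{-\#\{\text{edges with unequal spins}\}}\,z^{\#\{\text{gates with }h=2\}}.\tag{5.6}$$

The duals of the edges with unequal spins determine the configuration. They form an even subgraph that separates the two ends of the cylinder. This subgraph therefore contains a simple cycle $\Gamma$ that winds once around the cylinder, and we orient $\Gamma$ in the forward direction. Each of its steps goes one unit forward or backward and one layer up or down. Call a forward down step followed by a forward up step a *valley*. A valley crosses both parent edges of one gate, so it carries a factor $z$.

The remaining edges form an edge-disjoint union of cycles of length at least four. Summing over them, with $z\le1$ replaced by $1$, gives a factor at most
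$$\exp\Big(Cmn\sum_{p\ge4}(4/u)^p\Big)=1+o(1).$$

*Cycles without backward steps.* Such a cycle is given by a vertical position and a word in $\{\text{up},\text{down}\}^{\mathbb Z/n\mathbb Z}$ with equally many letters of each kind. Each word has $m+O(n)$ admissible positions. Each such cycle is by itself a configuration in (5.6), of weight $u^{-n}z^{\#\text{valleys}}$. The number of valleys is half the number of changes of direction. So these cycles contribute $(m+O(n))u^{-n}N_n$, where
$$N_n=\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}\begin{pmatrix}e^{i\theta}&\sqrt z\\ \sqrt z&e^{-i\theta}\end{pmatrix}^nd\theta.$$
The eigenvalues of this matrix are $\cos\theta\pm\sqrt{z-\sin^2\theta}$. Their largest modulus is $\mu=1+\sqrt z$, attained only at $\theta=0,\pi$. Near $\theta=0$, the larger one equals $\mu(1-\theta^2/(2\sqrt z)+O(\theta^4))$. Laplace's method gives, uniformly in $z\in[3/4,1]$,
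$$N_n=(1+o(1))\,\mu^n\sqrt{\frac{2\sqrt z}{\pi n}}.$$

*Cycles with backward steps.* Suppose that $\Gamma$ has $j\ge1$ backward steps, and hence $n+j$ forward steps. There are at most $m+1$ choices for a starting point on a fixed vertical line. There are at most $2^j\binom{n+2j}j\le(Cn)^j$ choices for the positions and directions of the backward steps. The forward steps form at most $j+1$ runs. For a run of length $p\ge1$, the sum of $z^{\#\text{valleys}}$ over all words is at most $2z^{-1/2}\mu^{p-1}$. So these cycles contribute at most
$$Cm\,\mu^nu^{-n}\sum_{j\ge1}\Big(\frac{Cn}{u^2}\Big)^j=o\big(m\,u^{-n}N_n\big),$$
where we used $u\gg nL=n^2$.

Hence $\mathsf W^m(\emptyset,\Lambda)=(1+o(1))\,m\,u^{-n}N_n$, and (2.5) gives the stated formula for $T$. ∎
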